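\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{alg}{Algorithm}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathscr E}}
\def\LL{{\mathscr L}}
\def\MM{{\mathscr M}}
\def\DD{{\mathcal D}}
\def\PP{{\mathscr P}}
\def\dist{{\rm dist}}
\def\Im{\operatorname{Im}}

\title[Resonant equilibria without counterterms]{Resonant equilibria in quasi-periodic media: KAM theory without counterterms and the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Frenkel-Kontorova chains whose mean spacing resonates with a quasi-periodic substratum. The KAM theorem of de la Llave, Su and Zhang gives analytic hull functions after a counterterm is added to the force. We remove the counterterm. For every small force of the substratum, with no non-degeneracy condition, a stable hull function exists for exactly those external forces at which the chain has some equilibrium with the given mean spacing.

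We also find the differentiability that this requires. If the intrinsic frequency has Diophantine exponent $\tau$, the critical number of derivatives of the force is $3\tau$. If the linearized equation is also required to factorize, it is $4\tau$. Counterexamples show that both values are optimal for every frequency.
\end{abstract}

\maketitle

\section{Introduction}

We study the equilibrium equation
\begin{equation}\label{main}
v(\psi+\Omega)+v(\psi-\Omega)-2v(\psi)+W((\psi,\eta)+\beta v(\psi))+\lambda=0 .
\end{equation}
Here $d\ge2$, $W\in C^1(\T^d)$, the vector $\beta=(\beta_\psi,\beta_\eta)\in\R^{d-1}\times\R$ has $\beta_\eta\ne0$, and $\Omega\in\R^{d-1}$ satisfies $k\cdot\Omega\notin\Z$ for $k\in\Z^{d-1}\setminus\{0\}$. The equation comes from \cite{LSZa}, where it describes a harmonic chain whose mean spacing $\omega$ resonates with a quasi-periodic substratum. The force $W$ of the substratum and the external force $\lambda$ are given. We look for the hull function $v:\T^{d-1}\to\R$ and the transversal phase $\eta\in\T$.

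The KAM theorem of de la Llave, Su and Zhang \cite[Theorem 1]{LSZb} treats a modification of \eqref{main}. For analytic $W$ and Diophantine $\Omega$, they add a term $\sigma v$ and determine $\sigma$ and $\lambda$ along with $v$. Equation \eqref{main} itself is then solved only when $\sigma$ vanishes, which they interpret as a condition of codimension one on $W$.

Theorem~\ref{KAM} below solves \eqref{main} for all small $W$ and for the largest possible set of $\lambda$. It needs only finitely many derivatives of $W$, and Theorem~\ref{sharp} shows that their number cannot be lowered.

\subsection{The problem without extra parameters}

\subsubsection{The pinning interval}
Particles at the positions $n\omega+x_n$ are in equilibrium when
\begin{equation}\label{chain}
x_{n+1}+x_{n-1}-2x_n+W(\theta+n(\Omega,0)+\beta x_n)+\lambda=0,\qquad n\in\Z,
\end{equation}
where $\theta\in\T^d$ is the phase of the substratum. Let $\PP$ be the set of $\lambda$ for which \eqref{chain} has, for some $\theta$, a solution with $x_n=o(|n|)$ as $n\to\pm\infty$. These are the external forces that a chain of mean spacing $\omega$ can withstand. A continuous solution of \eqref{main} gives the bounded equilibria $x_n=v(\psi+n\Omega)$, so it can exist only for $\lambda\in\PP$.

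\subsubsection{Stability and the factorization equation}
Write $f_\pm(\psi)=f(\psi\pm\Omega)$, $\nabla f=f_+-f$ and $\Delta f=f_++f_--2f$, and similarly for sequences. Let $\langle f\rangle$ be the average in $\psi$ and $\partial_\beta$ the derivative along $\beta$.

An equilibrium $x$ is \emph{stable} if the linearization $\LL_x=\Delta+\partial_\beta W$ of \eqref{chain} at $x$ satisfies $\sum z_n(\LL_xz)_n\le0$ for all finitely supported $z$. This says that the second variation of the energy is non-negative. A hull function is stable if all its equilibria are.

With $\sigma=0$, the factorization equation of \cite{LSZb} is
\begin{equation}\label{fact}
\big[-c+2-\partial_\beta W((\psi,\eta)+\beta v)\big]\,c_+=1 .
\end{equation}
We call $v$ \emph{factorizable} if \eqref{fact} has a solution $c=\bar c\,\gamma_-/\gamma$ with a constant $\bar c>0$ and a continuous function $\gamma>0$. This is the form in which $c$ is used in \cite[Lemma 2]{LSZb}. In that case $\bar c^{-n}\gamma(\psi+n\Omega)$ is a positive solution of $\LL_xz=0$, so $v$ is stable by \eqref{conj} below.

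\subsubsection{Comparison with earlier results}
Without non-degeneracy conditions, Cheng \cite{Che96} proved that at least one torus survives at a simple resonance of a convex Hamiltonian. Corsi and Gentile \cite{CG12,CG15} proved the corresponding result for a quasi-periodically forced rotator with Bryuno frequency. For non-Hamiltonian forcing they assume that a Melnikov function has a zero of odd order. Resonances of higher multiplicity are treated by Trujillo \cite{Tru21} under sign conditions and by Tong, Qin and Li \cite{TQL26} for most frequencies. All these results are for analytic perturbations.

The analytic case of Theorem~\ref{KAM}, for a gradient force at $\lambda=0$, is the lattice counterpart of \cite{CG12}. The new parts are the exact range of $\lambda$, endpoints included, and the sharp results in finite differentiability. For Lagrangian tori, Hamiltonians with more than $2\tau+2$ derivatives suffice \cite{Sal04}, which corresponds to $2\tau+1$ derivatives of the force. Thus the resonant problem needs strictly more when $\tau>1$. For $\tau=1$ the value $3\tau$ agrees with Herman's critical exponent for invariant circles \cite{Her83}.

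Our proof combines a Newton method with sub- and supersolutions. The latter alone do not produce almost periodic solutions, as Ortega and Tarallo showed \cite{OT03a}.

\subsection{Properties of the equilibrium equation}

The map $\Pi(\psi,x)=(\psi,0)+\beta x$ is a covering $\T^{d-1}\times\R\to\T^d$. Its deck group is generated by $S(\psi,x)=(\psi-P\beta_\psi,x+P)$, where $P=1/|\beta_\eta|$. Put $F=W\circ\Pi+\lambda$. For $\eta=\beta_\eta\xi$, the substitution $v(\psi)=u(\psi-\beta_\psi\xi)-\xi$ turns \eqref{main} into
\begin{equation}\label{lift}
\Delta u+F(\psi,u)=0 .
\end{equation}
For a sequence $x$ with phase $\psi$ we write $\psi_n=\psi+n\Omega$ and $\E[x]_n=\Delta x_n+F(\psi_n,x_n)$. Up to adding a constant to $x$, \eqref{chain} is $\E[x]=0$. We call $x$ a \emph{subsolution} if $\E[x]\ge0$ and a \emph{supersolution} if $\E[x]\le0$. These notions are preserved by $S$ and by shifts of $n$. The reflection $x\mapsto-x$, $F\mapsto-F(\psi,-x)$ exchanges them. For two sequences with the same phase,
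\begin{equation}\label{touch}
\inf_n(x_n-y_n)=0\quad\Longrightarrow\quad \sup_n(\E[x]_n-\E[y]_n)\ge0,
\end{equation}
as one sees at sites where the infimum is almost attained.

\begin{lemma}\label{interval}
There are numbers $\lambda_-\le\lambda_+$ such that a supersolution bounded below exists exactly for $\lambda\le\lambda_+$, and a subsolution bounded above exists exactly for $\lambda\ge\lambda_-$. We have $\PP\subset[\lambda_-,\lambda_+]$. If $W=\partial_\beta V$ for a continuous $V:\T^d\to\R$, then $\lambda_-\le0\le\lambda_+$.
\end{lemma}

\begin{proof}
We use the following compactness property. Consider a family of sequences with $\Delta x\le C$, each with a marked site $n_0$, such that $x_{n_0+n}\ge x_{n_0}-o(1)$ for each fixed $n$. Shift $n_0$ to $0$ and use $S$ to bring $x_0$ into $[0,P]$. Then each $x_n$ stays bounded, so a subsequence converges, together with its phases, to a sequence bounded below.

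The set of $\lambda$ with a supersolution bounded below is decreasing. It contains $-\max|W|$, and by concavity it contains no $\lambda>\max|W|$. Marking almost minimal sites shows that it is closed. This defines $\lambda_+$, and $\lambda_-$ is defined symmetrically. If $x$ is an equilibrium with $x_n=o(|n|)$, mark a minimum point of $x_n+\delta|n|$ and let $\delta\to0$. This gives $\lambda\le\lambda_+$, and likewise $\lambda\ge\lambda_-$.

For any $\lambda$, take $\mathcal V$ with $\partial_x\mathcal V=F$ and minimize
\[
\sum\big[\tfrac12(x_{n+1}-x_n)^2-\mathcal V(\psi_n,x_n)+\tfrac\delta2x_n^2\big]
\]
on $[-N,N]$ with zero boundary values. The minimizer solves $\E[x]=\delta x$, and $|x_n|\le C/\delta$ by the maximum principle. As $N\to\infty$ we get a solution on $\Z$ with the same bound. If $\delta\inf x\le o(1)$ along a sequence $\delta\to0$, marking almost minimal sites gives $\lambda\le\lambda_+$. If $\delta\sup x\ge-o(1)$, we get $\lambda\ge\lambda_-$. One of the two always holds, so $\lambda_-\le\lambda_+$.

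If $W=\partial_\beta V$ and $\lambda=0$, we can take $\mathcal V$ bounded. Comparison with the zero sequence gives $\delta\sum x_n^2\le CN$, so $|x_n|\le C\delta^{-1/2}$ at some $|n|\le N/2$. If we center there before letting $N\to\infty$, both alternatives hold.
\end{proof}

\section{Preliminaries}

\subsection{Spaces of functions}
We write $\|\cdot\|_s$ for the supremum norm on the complex strip of width $s$, and $C^r$ for the H\"older spaces. There are convolution operators $\mathcal S_\delta$ with real entire kernels such that, for $f\in C^r(\T^d)$, we have $\mathcal S_\delta f\to f$ uniformly and
\begin{equation}\label{smooth}
\|\mathcal S_\delta f\|_\delta\le C\|f\|_{C^r},\qquad
\|\mathcal S_\delta f-\mathcal S_{\delta'}f\|_{\delta'}\le C\delta^r\|f\|_{C^r}\qquad(0<\delta'\le\delta\le1).
\end{equation}
See \cite{Zeh75,Sal04}.

\subsection{Arithmetic conditions}
Let $|k|=\sum|k_i|$. We write $\Omega\in\mathscr D(\kappa,\tau)$ if $\dist(k\cdot\Omega,\Z)\ge\kappa|k|^{-\tau}$ for all $k\ne0$. Let $\tau(\Omega)$ be the infimum of the $\tau$ for which this holds with some $\kappa>0$. Then $d-1\le\tau(\Omega)\le\infty$, and $\tau(\Omega)=d-1$ for almost every $\Omega$. We call $\Omega$ a \emph{Bryuno} vector if
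\[
\sum_n2^{-n}\log\Psi(2^n)<\infty,\qquad \Psi(N)=\max_{0<|k|\le N}\dist(k\cdot\Omega,\Z)^{-1}.
\]

\subsection{Cohomology equations}

\begin{lemma}\label{cohom}
Let $\Omega$ be a Bryuno vector, $\nu>0$ and $0<\alpha<1$. For small $w_0>0$ put $w_{j+1}=w_j^{1+\nu}$ and $T_j=w_j^{-\alpha}$. There are numbers $\delta_j\ge w_j$, with $\sum\delta_j\to0$ as $w_0\to0$, and Fourier multipliers $\mathscr R_j$ preserving real functions, such that
\[
\|\mathscr R_j\phi\|_{s-\delta_j}\le T_j\|\phi\|_s,\qquad
\|\nabla\mathscr R_j\phi-\phi\|_{s-\delta_j}\le w_j^2\|\phi\|_s
\]
whenever $\langle\phi\rangle=0$ and $s>\delta_j$. If $\Omega\in\mathscr D(\kappa,\tau)$, one can take $\delta_j=C(d,\kappa,\tau)T_j^{-1/\tau}$.
\end{lemma}

\begin{proof}
The Diophantine case is R\"ussmann's bound $\|\nabla^{-1}\phi\|_{s-\delta}\le C\kappa^{-1}\delta^{-\tau}\|\phi\|_s$; see \cite{Rus75} and \cite[Lemma 1]{LSZb}.

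In general, let $N_j$ be the largest power of $2$ with $(3N_j)^d\Psi(N_j)\le T_j$. Let $\mathscr R_j$ invert $\nabla$ on the modes $0<|k|\le N_j$ and vanish on the others. This gives the first bound. Put $\delta_j=C\log(1/w_j)/N_j$. For large $C$ we have $\sum_{|k|>N_j}e^{-2\pi\delta_j|k|}\le w_j^2$, which gives the second. Since $\log(1/w_j)$ grows geometrically, the sum of the $\delta_j$ with $N_j=2^n$ is at most $C2^{-n}(n+\log\Psi(2^{n+1}))$. Hence $\sum\delta_j$ is bounded by a tail of a convergent series.
\end{proof}

\subsection{Difference inequalities}
Given bounded weights $b_n>0$, put
\[
\DD z_n=b_n\nabla z_n-b_{n-1}\nabla z_{n-1},\qquad [z]_n^2=b_n(\nabla z_n)^2+b_{n-1}(\nabla z_{n-1})^2 .
\]
If $b_n=\Phi_n\Phi_{n+1}$ for a positive sequence $\Phi$, direct computation gives
\begin{equation}\label{conj}
\Phi\LL_x(\Phi z)=\DD z+(\Phi\LL_x\Phi)z,\qquad \DD(z^2)=2z\,\DD z+[z]^2 .
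\end{equation}
These identities do not require boundedness.

\begin{lemma}\label{soft}
\textup{(i)} Let $\underline x\le\overline x$ be bounded sequences with the same phase and with $\E[\underline x]>0\ge\E[\overline x]$ at every site. Then a stable equilibrium lies between them.

\textup{(ii)} Let $\MM=\DD+q$ be non-positive on finitely supported sequences, and let $\alpha>0$. If $z$ is bounded and $\MM z\ge\alpha z^2$ wherever $z>0$, then $z\le0$.
\end{lemma}

\begin{proof}
(i) The hypotheses force $\underline x<\overline x$. Minimize the energy on $[-N,N]$ among sequences between $\underline x$ and $\overline x$ with fixed boundary values. At an interior site with $x_n=\underline x_n$ we would have $\E[x]_n>0$, and raising $x_n$ would lower the energy. So $x_n>\underline x_n$. If $x_n=\overline x_n$, minimality gives $\E[x]_n\ge0$ and comparison gives $\E[x]_n\le0$. Thus $\E[x]=0$ at interior sites. Downward variations are admissible, and replacing $z$ by $-|z|$ does not increase the second variation. Hence the second variation is non-negative. Now let $N\to\infty$.

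(ii) Test $\MM$ with the restriction of $z^+=\max(z,0)$ to $[-N,N]$. This gives
\[
\alpha\sum_{|n|\le N}(z_n^+)^3\le C\,(z_N^+z_{N+1}^++z_{-N}^+z_{-N-1}^+).
\]
So $z^+\in\ell^3$. Then the right side tends to zero, and $z^+=0$.
\end{proof}

\section{The KAM theorem}

\subsection{Statement of the main result}

\begin{theorem}\label{KAM}
Let $v^0:\T^d\to\R$ be real analytic, let $\lambda^0\in\R$, and put
\[
e(\theta)=\Delta v^0(\theta)+W(\theta+\beta v^0(\theta))+\lambda^0,\qquad\theta=(\psi,\eta).
\]
Assume:
\begin{itemize}
\item[(H1)] $\|v^0\|_\rho\le M_0$, and $1+\partial_\beta v^0\ge1/M_0$ on $\T^d$.
\item[(H2)] One of the following holds:
\begin{itemize}
\item[(a)] $\Omega\in\mathscr D(\kappa,\tau)$, $r>3\tau$ and $\|e\|_{C^r}\le\epsilon$;
\item[(b)] $\Omega\in\mathscr D(\kappa,\tau)$, $r>4\tau$ and $\|e\|_{C^r}\le\epsilon$;
\item[(c)] $\Omega$ is a Bryuno vector and $\|e\|_\rho\le\epsilon$.
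\end{itemize}
\end{itemize}
There are $\epsilon^*,C>0$, depending only on $d,\beta,\rho,M_0$ and on $\kappa,\tau,r$ (on $\Omega$ in case \textup{(c)}), such that the following holds when $0<\epsilon\le\epsilon^*$.

We have $\PP=[\lambda_-,\lambda_+]$. For every $\lambda$ in this interval there are $\eta\in\T$ and a continuous stable solution $v$ of \eqref{main} with
\[
\|v-v^0(\cdot,\eta)\|_{C^0}+|\lambda-\lambda^0|\le C\epsilon .
\]
In cases \textup{(b)} and \textup{(c)}, $v$ is factorizable. If in these cases $W$ is analytic, then $v$, $c$ and $\gamma$ are analytic.
\end{theorem}

For $v^0=0$ and $\lambda^0=0$, the only condition on $W$ is that it be small. By Lemma~\ref{interval} the interval is never empty, and it contains $0$ when $W$ derives from a potential.

\begin{theorem}\label{sharp}
Let $d,\beta,\Omega$ be any data as in \eqref{main}, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] If $r<3\tau(\Omega)$, there is a trigonometric polynomial $W=\partial_\beta V$ with $\|W\|_{C^r}<\epsilon$ such that $0$ is an interior point of $\PP$, but \eqref{main} with $\lambda=0$ has no continuous stable solution for any $\eta$.
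\item[(b)] If $r<4\tau(\Omega)$, there are $W=\partial_\beta V$ with $\|W\|_{C^r}<\epsilon$ and $\lambda\in\PP$ such that \eqref{main} has no continuous factorizable solution for any $\eta$.
\end{itemize}
\end{theorem}

For almost every $\Omega$ the two critical exponents are therefore $3(d-1)$ and $4(d-1)$. We do not settle the cases $r=3\tau(\Omega)$ and $r=4\tau(\Omega)$, and Theorem~\ref{sharp}(a) does not exclude unstable hull functions.

\begin{Remark}
The theorem of \cite{LSZb} starts from an approximate solution at one prescribed $\eta$ and gives a locally unique solution of the modified equation there. Theorem~\ref{KAM} starts from an approximate solution for all $\eta$, needs no approximate factorization, and selects $\eta$. Some selection is unavoidable when $\sigma=0$. Suppose that
\[
W\circ\Pi=(2-2\cos2\pi k\cdot\Omega)\,x+\delta\cos2\pi k\cdot\psi\qquad\text{for }|x|\le P/4,
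\]
with $k\neq0$ and $\delta\neq0$. This is compatible with $W$ being arbitrarily small in $C^r$. The $k$-th Fourier coefficient of \eqref{lift} shows that there is no solution in this region for any $\lambda$.
\end{Remark}

\section{Proof of Theorem \ref{KAM}}

\subsection{Outline of the proof}
We work with families $U(\psi,\xi)$, increasing in $\xi$, whose members $U(\cdot,\xi)$ we call \emph{leaves}. A supersolution $x$ \emph{rests} on the leaf $\xi$ if $\inf_n(x_n-U(\psi_n,\xi))=0$. The aim is to make $(\Delta U+F(\psi,U))/\partial_\xi U$ a function $g(\xi)$ of $\xi$ alone.

At each step we keep one interval of $\xi$ on which $g$ is small, chosen so that a supersolution rests in it. If $g$ is also flat there, we make a Newton step. Its linear part is that of \cite{LM01,SL12}. If $g$ is not flat, it is steep or strongly curved, and we stop. A thin band then contains exactly one stable equilibrium for each phase, which forces continuity.

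Deciding at each step according to the size of the averaged force is in the spirit of \cite{Che96,CG12}. For the use of convexity in almost periodic equations, compare \cite{OT03b}. The curved case is what lowers the exponent from $4\tau$ to $3\tau$.

\subsection{Choice of the scales}
Fix $\lambda\in[\lambda_-,\lambda_+]$. By Lemma~\ref{interval} it suffices to construct $v$. Put $U_0(\psi,\xi)=\xi+v^0(\Pi(\psi,\xi))$, so that
\[
\Delta U_0+F(\psi,U_0)=e\circ\Pi+\lambda-\lambda^0 .
\]
A supersolution bounded below rests on some leaf of $U_0$. So \eqref{touch} and its reflection give $|\lambda-\lambda^0|\le\epsilon$. By (H1), $\Theta=\mathrm{id}+\beta v^0$ is a diffeomorphism of $\T^d$. Its inverse is holomorphic on a strip, with width and bounds depending only on $d,\beta,\rho,M_0$. Hence
\[
F=F_0+f\circ\Pi,\qquad F_0=-(\Delta v^0)\circ\Theta^{-1}\circ\Pi,\qquad f=e\circ\Theta^{-1}+\lambda-\lambda^0 .
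\]
We have $\Delta U_0+F_0(\psi,U_0)=0$. The norm of $f$ is at most $C\epsilon$ in $C^r$, or on a fixed strip in case (c).

Let $p=3$ in case (a) and $p=2$ otherwise. Choose $0<\nu<1/10$ such that, in cases (a) and (b),
\begin{equation}\label{nu}
r\Big(\frac{p-1}2-2\nu\Big)\ge\tau(1+\nu)(p+2\nu).
\end{equation}
This is where $r>3\tau$, respectively $r>4\tau$, is needed. Put
\[
w_{j+1}=w_j^{1+\nu},\qquad t_j=w_j^{(p-1)/2},\qquad T_j=w_j^{2\nu}/t_j,\qquad s_j=s_\infty+3\sum_{i\ge j}\delta_i,\qquad\bar\epsilon=\epsilon/\epsilon^*,
\]
with $\delta_j$ from Lemma~\ref{cohom}. Large constants $B$, $R$, $M$ will be fixed in this order. After them we choose $w_0$ small, and finally $\epsilon^*$.

For any fixed $C_1$ there are real holomorphic $F_j$, converging to $F$ on the real domain, such that
\begin{equation}\label{Fj}
\|F_j-F_{j-1}\|_{C_1s_j}\le\bar\epsilon\,w_j^{p+2\nu}\qquad(j\ge1).
\end{equation}
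In case (c), take $F_j=F$ for $j\ge1$ and a small fixed $s_\infty>0$. In cases (a) and (b), take $s_\infty=0$ and $F_j=F_0+(\mathcal S_{C\delta_j}f)\circ\Pi$, and use \eqref{smooth} and \eqref{nu}. If $W$ is analytic in case (b), apply \eqref{smooth} to the translates $f(\cdot+iy)$, whose $C^r$ norms are at most $C\epsilon$ for small $y$. This gives \eqref{Fj} with some $s_\infty>0$ and the same constants.

We take $s_0$ so small that $F_0$ and $U_0$ are holomorphic on the domains below and $|\Im\log\partial_\xi U_0|\le1/8$ there.

\subsection{Formulation of the iterative step}
At step $j$ we have a closed interval $I_j$ and real holomorphic functions $U_j(\psi,\xi)$ and $g_j(\xi)$ on
\[
D_j=\{|\Im\psi|<s_j,\ \dist(\xi,I_j)<5w_j\}.
\]
Write $\Phi_j=\partial_\xi U_j=e^{L_j}$. We call $[\xi_1,\xi_2]$ a \emph{trap} if $g_j(\xi_1)>w_j^p$, $|g_j(\xi_2)|>w_j^p$, and some supersolution rests on a leaf $\xi\in[\xi_1,\xi_2]$ of $U_j$. The induction hypotheses on $D_j$ are:
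\begin{itemize}
\item[(B1)] $|L_j-L_0|\le\frac18$, \ $|\nabla\partial_\xi(L_j-L_0)|\le t_j/w_j$, \ $|U_j-U_0|+|\partial_\psi(U_j-U_0)|\le\bar\epsilon$, and $|g_j^{(i)}|\le\bar\epsilon$ for $2\le i\le p$.
\item[(B2)] $|(\Delta U_j+F_j(\psi,U_j))/\Phi_j-g_j|\le\bar\epsilon\,w_j^{p+\nu}$.
\item[(B3)] Either $I_j$ is a trap, or $I_j=\R$ and both $U_j-\xi$ and $g_j$ are invariant under $S$.
\end{itemize}
They hold for $j=0$ with $g_0=0$ and $I_0=\R$. By (B1) the first derivatives of $U_j$ are bounded. Since $w_j\le s_j$, we get $|\Im U_j|<C_1s_j$ for a fixed $C_1$, which is the constant used in \eqref{Fj}.

Within one step we drop $j$ from $w,t,T,U,\Phi,L$ and use the variable $X=\xi/w$. Put
\[
\hat g=w^{-p}g_j,\qquad G=\frac{\Delta U+F(\psi,U)}{w^p\Phi},\qquad
A_\pm(\psi,X,Y)=\int_0^Y\frac{\Phi(\psi\pm\Omega,X+y)}{\Phi(\psi,X)}\,dy .
\]
Let $x_n$ be the point of the leaf $X_n$ over $\psi_n$, and write $\Phi_n=\Phi(\psi_n,X_n)$. Since $w^p=wt^2$, we have the identity
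\begin{equation}\label{H}
H[X]_n:=\frac{\E[x]_n}{w\Phi_n}=t^2G(\psi_n,X_n)+\sum_\pm A_\pm(\psi_n,X_n,X_{n\pm1}-X_n).
\end{equation}
By (B1), $|L|\le C$, $|\nabla\partial_XL|\le Ct$ and $|\hat g^{(p)}|\le1$. For $\dist(X,I_j/w)\le3$ and $|Y|\le1$, Cauchy estimates give
\begin{equation}\label{A}
|\partial_Y^2A_\pm|\le C,\qquad|\partial_X\partial_YA_\pm|+|\partial_X^2\partial_YA_\pm|\le C(t+|Y|).
\end{equation}
By \eqref{Fj} and Cauchy estimates, $|\partial_x^i(F-F_j)|\le C\bar\epsilon w^{p+\nu-i}$ on the real domain for $i\le2$. With (B2) this gives, at the real points of the same region,
\begin{equation}\label{G}
|\partial_X^i(G-\hat g)|\le C\bar\epsilon\,w^\nu\qquad(i=0,1,2).
\end{equation}
The constants in \eqref{A} and \eqref{G} do not depend on $B,R,M$.

\begin{alg}\leavevmode
\begin{enumerate}
\item Suppose $I_j=\R$. If $|\hat g|\le1$ on $\R$, put $I_{j+1}=K=\R$ and go to (4). Otherwise, after reflecting the whole problem if necessary, $\hat g>1$ somewhere. By Lemma~\ref{interval} a supersolution rests on some leaf. Using the periodicity of $g_j$, replace $I_j$ by a trap.

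\item Let $X^*$ be the leaf of the trap on which a supersolution rests. By \eqref{touch} and \eqref{G}, $\hat g(X^*)\le\frac12$. If $\hat g$ takes the value $-\frac12$ between the left end of the trap and $X^*$, move $X^*$ to the first such point. That leaf is itself a supersolution. Let $K=[X_l,X_r]$ be the closure of the component of $\{|\hat g|<1\}$ containing $X^*$, and put $I_{j+1}=wK\subset I_j$. Then
\[
\hat g(X_l)=1,\qquad\hat g(X_r)=\pm1,\qquad|\hat g(X^*)|\le\tfrac12 .
\]

\item Stop unless
\begin{equation}\label{flat}
|\hat g''|\le M\quad\text{and}\quad|\hat g'|\le M^2\qquad\text{on }K .
\end{equation}

\item Construct $U_{j+1}$ and $g_{j+1}$ as in Section~\ref{newton}, and repeat.
\end{enumerate}
\end{alg}
When $K=\R$, \eqref{flat} follows by interpolation from $|\hat g|\le1$ and $|\hat g^{(p)}|\le1$.

\subsection{Estimates on the corrections and on the improved error}\label{newton}
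In this subsection constants may depend on $M$. Define $G^\circ$ like $G$, with $F_j$ in place of $F$. Put $\hat e=G^\circ-\hat g$ and $\hat\epsilon=\bar\epsilon w^\nu$, so that $|\hat e|\le\hat\epsilon$. By \eqref{flat} and Taylor's formula, $|G^\circ|\le C$ on the complex $5$-neighborhood of $K$.

Since $|\Im L|\le\frac14$, the averages $\langle\Phi^2\rangle$ and $\langle1/(\Phi\Phi_+)\rangle$ are bounded away from zero. Define
\[
\bar e=\frac{\langle\Phi^2\hat e\rangle}{\langle\Phi^2\rangle},\qquad
Q=t^2\mathscr R_j\big[(\Phi^2(\bar e-\hat e))_+\big]+Q^0(X),\qquad
z=\mathscr R_j\Big[\frac Q{\Phi\Phi_+}\Big],
\]
where $Q^0$ is chosen so that $\langle Q/(\Phi\Phi_+)\rangle=0$. On the strip of width $s_j-2\delta_j$, Lemma~\ref{cohom} and $tT=w^{2\nu}$ give
\begin{equation}\label{z}
|\nabla z|\le Ct\,w^{2\nu}\hat\epsilon,\qquad|z|\le Cw^{4\nu}\hat\epsilon,
\end{equation}
and also
\begin{equation}\label{lin}
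\sum_\pm\frac{\Phi_\pm}\Phi(z_\pm-z)=\frac{\Phi\Phi_+\nabla z-(\Phi\Phi_+\nabla z)_-}{\Phi^2}
=t^2\big(\bar e-\hat e+O(w\hat\epsilon)\big).
\end{equation}
The bounds \eqref{z} also hold for $\partial_Xz$ on the $4$-neighborhood of $K$. We update by composition:
\[
U_{j+1}(\psi,X)=U(\psi,X+z),\qquad g_{j+1}=g_j+w^p\bar e .
\]
The following estimates hold on the $3$-neighborhood of $K$, which leaves room for Cauchy estimates on $D_{j+1}$.

\emph{Proof of} (B1). We have $L_{j+1}-L=L(\psi,X+z)-L(\psi,X)+\log(1+\partial_Xz)=O(\hat\epsilon)$. Using $|\nabla\partial_XL|\le Ct$ we also get
\[
|\nabla(L_{j+1}-L)|\le C(|\nabla z|+t|z|+|\nabla\partial_Xz|)\le Ct\hat\epsilon .
\]
Moreover $|U_{j+1}-U|\le Cw\hat\epsilon\le C\delta_j\hat\epsilon$ and $|\bar e|\le C\hat\epsilon$. By Cauchy estimates, each quantity in (B1) changes by at most $Cw_j^\nu$ times its bound. These quantities vanish for $j=0$, the bounds do not decrease with $j$, and $C\sum w_j^\nu\le1$. So (B1) persists.

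\emph{Proof of} (B2). By \eqref{A} and \eqref{z},
\[
A_\pm(\psi,X+z,z_\pm-z)=\frac{\Phi_\pm}\Phi(z_\pm-z)+O\big(t|z||z_\pm-z|+|z_\pm-z|^2\big),
\]
and the remainder is $O(t^2w^{4\nu}\hat\epsilon)$. Identity \eqref{H} for $F_j$, together with \eqref{lin}, gives
\[
\frac{\Delta U_{j+1}+F_j(\psi,U_{j+1})}{w^p\Phi_{j+1}}
=\frac{G^\circ(\psi,X+z)+\bar e-\hat e+O(w^{4\nu}\hat\epsilon)}{1+\partial_Xz}
=\hat g+\bar e+O(w^{4\nu}\hat\epsilon).
\]
After replacing $F_j$ by $F_{j+1}$, the error in (B2) is at most $C\bar\epsilon(w_j^{p+5\nu}+w_{j+1}^{p+2\nu})$. This is less than $\bar\epsilon w_{j+1}^{p+\nu}$, because $p+\nu<4$.

\emph{Proof of} (B3). If $K=\R$, every operation commutes with $S$. Otherwise \eqref{flat} shows that $X^*$ is at distance at least $1/(2M^2)$ from the ends of $K$. This exceeds $|z|$, so the same supersolution rests on a new leaf in $K$. The required inequalities at the ends hold because $w_j^p(1-C\hat\epsilon)>w_{j+1}^p$.

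\subsection{Proof of convergence}\label{conv}
Suppose that the algorithm never stops, and take $\xi\in\bigcap I_j$. By the estimates above, $U_j(\cdot,\xi)\to u$ and $\Phi_j(\cdot,\xi)\to\gamma>0$ uniformly. The limits are analytic if $s_\infty>0$. On the disc of radius $w_j$ about $\xi$ we have $|\Delta U_j+F_j(\psi,U_j)|\le Cw_j^p$. Hence this function and its $\xi$-derivative tend to zero at $\xi$, which gives
\[
\Delta u+F(\psi,u)=0,\qquad\Delta\gamma+\partial_xF(\psi,u)\gamma=0 .
\]
So $u$ is factorizable with $c=\gamma_-/\gamma$, and $|u-U_0(\cdot,\xi)|\le\bar\epsilon$. This proves the theorem in this case.

\subsection{Existence of stable equilibria when the algorithm stops}
Suppose that \eqref{flat} fails. From now on the constants $C$ do not depend on $M$. There are two cases.

\emph{Curved case:} $h^{-2}:=\max_K|\hat g''|>M$. By (B1) this requires $p=3$ and $t=w\le\bar\epsilon h^2$. Since $|\hat g'''|\le1$, within distance $1$ of the maximum point $\hat g''$ has constant sign and modulus between $h^{-2}/2$ and $2h^{-2}$. As $|\hat g|\le1$ on $K$, we get $|K|\le6h$. If $\hat g(X_r)=-1$, put $K'=K$. If $\hat g(X_r)=1$, then $\hat g$ is convex and we put $K'=[X_l,X_r+Rh]$.

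\emph{Steep case:} $|\hat g''|\le M$ on $K$ and $\mu:=\max_K|\hat g'|>M^2$. Then $|\hat g'|\ge\mu/2$ on the part of $K$ within $\mu/(2M)$ of the maximum point. That part has length at most $4/\mu$, so it is all of $K$. Hence $\hat g'\le-\mu/2$ on $K$ and $\hat g(X_r)=-1$. Put $K'=\{X\in K:|\hat g|\le\bar\epsilon\}$.

In both cases the length $\ell$ of $K'$ is as small as we wish for large $M$. Also $w\ell\le\bar\epsilon$, and $G\ge-2$ on $K'$. We call the union of the leaves $X\in K'$ the \emph{band}. By \eqref{G} its lowest leaf is a strict subsolution.

\begin{lemma}\label{band}
The band contains a stable equilibrium. Every equilibrium in the band satisfies $|X_{n+1}-X_n|\le Ct$.
\end{lemma}

\begin{proof}
Let $x$ be a supersolution above the lowest leaf, and suppose that $x_n$ is in the band. The two numbers $x_{n\pm1}-U(\psi_{n\pm1},X_n)$ are at least $-Cw\ell$, and their sum is at most $Cwt^2$. Hence $X_{n\pm1}$ are defined and lie within $C(\ell+t^2)$ of $K'$.

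Take the weights $b_n=\Phi_n\Phi_{n+1}$. Multiplying \eqref{H} by $\Phi_n^2$ gives $\DD X\le-t^2\Phi^2G+C[X]^2$ at $n$. Put $z=X-\min K'$ and $J_n=b_n\nabla(z-Bz^2)_n$. For $B$ large and then $\ell$ small, $J_n$ is comparable to $X_{n+1}-X_n$, and \eqref{conj} gives
\begin{equation}\label{flux}
J_n-J_{n-1}\le-(1-2Bz_n)\,t^2\Phi_n^2\,G(\psi_n,X_n)\le Ct^2 .
\end{equation}
Suppose $J_n>0$. Going backwards, \eqref{flux} gives $J_{n-i}\ge J_n/2$ for $0\le i\le J_n/(2Ct^2)$. These sites remain in the band because $X$ decreases along them. Summing, we get $J_n^2\le Ct^2(\ell+t^2)$. The other direction is symmetric, so
\begin{equation}\label{speed}
X_{n\pm1}-X_n\le Ct(\ell+t^2)^{1/2}.
\end{equation}
This proves the second assertion.

By Lemma~\ref{soft}(i), it remains to find a supersolution in the band. The highest leaf is one, except in the curved case with $\hat g(X_r)=1$. In that case we show that the supersolution resting on $X^*$ stays in the band.

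It has a site with $X_n<X_r$. Suppose that it leaves the band afterwards; the other direction is symmetric. Then there are $n_0<n_1$ such that $X_{n_0}$ is below the interval $[X_r+Rh/2,X_r+Rh]$, $X_{n_1}$ is above it, and the sites between them are in it. On this interval $G\ge R^2/16$, by convexity and \eqref{G}. For $R\ge6$ we have $\ell+t^2\le3Rh$. So \eqref{speed} gives $J_{n_0}\le Ct\sqrt{Rh}$ and, since $t\le h^2$, also $n_1-n_0-1\ge\sqrt{Rh}/(Ct)$. Now \eqref{flux} yields
\[
0<J_{n_1-1}\le(C-R^2/C)\,t\sqrt{Rh}.
\]
Here $C$ does not depend on $R$. We fix $R$ so large that this is impossible.
\end{proof}

\subsection{Proof of local uniqueness, and conclusion}

\begin{lemma}\label{unique}
Two stable equilibria in the band with the same phase coincide.
\end{lemma}

\begin{proof}
Let $X,\tilde X$ be their coordinates and $z=X-\tilde X$. Evaluate $\Phi$ and $b_n=\Phi_n\Phi_{n+1}$ along $X$. Since $H[X]=0$, \eqref{conj} gives
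\[
\MM:=\Phi^2\,DH[X]=\Phi\LL_x\Phi=\DD+q ,
\]
where $\Phi$ acts by multiplication. This operator is non-positive by stability.

On the segment from $X$ to $\tilde X$ the last argument of $A_\pm$ is $O(t)$, by Lemma~\ref{band}. There \eqref{A} gives $\partial_XA_\pm,\partial_X^2A_\pm=O(t^2)$ and $\partial_X\partial_YA_\pm=O(t)$. Applying $\MM$ to the constant $1$, and expanding $H[\tilde X]=0$ to second order, we get
\[
q_n=t^2\Phi_n^2\big(\hat g'(X_n)+O(1)\big),\qquad
\MM z_n=\tfrac12t^2\Phi_n^2\,\hat g''(\zeta_n)z_n^2+O\big(t^2z_n^2+[z]_n^2\big)
\]
with $\zeta_n\in K'$. Put $\tilde z=\pm z+Bz^2$. By \eqref{conj},
\[
\MM\tilde z=(\pm1+2Bz)\MM z-Bqz^2+B[z]^2 .
\]
For large $B$ the last term absorbs the remainder $O([z]^2)$. Since $2B|z|\le\frac12$, we obtain
\[
\MM\tilde z_n\ge t^2\Phi_n^2z_n^2\Big[\tfrac12(\pm1+2Bz_n)\hat g''(\zeta_n)-B\hat g'(X_n)-C\Big].
\]

In the curved case choose the sign of $\hat g''$. As $\hat g'(X_l)\le0$, we have $\hat g'\le C/h$ on $K'$. The bracket is therefore at least $h^{-2}/8-C/h\ge1$, and Lemma~\ref{soft}(ii) gives $\tilde z\le0$.

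In the steep case the bracket is at least $-CM$, while $q\le-t^2M^2/C$. Hence $\DD\tilde z\ge t^2\tilde z^2$ wherever $\tilde z>0$. Lemma~\ref{soft}(ii), applied to $\DD$, again gives $\tilde z\le0$.

Thus $\pm z\le0$. Exchanging the two equilibria gives $z=0$.
\end{proof}

The pairs $(\psi,x)$, with $x$ a stable equilibrium of phase $\psi$ in the band, form a non-empty shift-invariant set, compact in the product topology. The rotation by $\Omega$ is minimal, so this set projects onto $\T^{d-1}$. The projection is injective by Lemma~\ref{unique}. Therefore $u(\psi)=x_0$ is a continuous stable solution of \eqref{lift}. By (B1) and $w\ell\le\bar\epsilon$, it lies within $C\bar\epsilon$ of a leaf of $U_0$. This completes case (a).

For $p=2$ only the steep case occurs. Let $\Phi$ be evaluated along $u$. It is a positive continuous function with $\LL\Phi=q/\Phi<0$, where $\LL=\Delta+\partial_xF(\psi,u)$. For large $\Lambda$, the operator $1+\LL/\Lambda$ is then positive and contracts the norm $\sup|z/\Phi|$. So $\LL$ is invertible on $C^0(\T^{d-1})$, and on $\ell^\infty(\Z)$ along each orbit. The Neumann series shows that the kernel $\Gamma_\psi(n,n')$ of $-\LL^{-1}$ on $\Z$ is positive and decays as $|n-n'|\to\infty$.

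Apply the implicit function theorem in $C^0$ to $\Delta u+F(\cdot+y,u)=0$. Its local solution is $y\mapsto u(\cdot+y)$. Hence $u\in C^{\lfloor r\rfloor}$, and $u$ is analytic if $W$ is. The solution of $\LL z=0$ that decays at $-\infty$ is unique up to a factor. Therefore
\[
c(\psi)=\Gamma_\psi(-1,0)/\Gamma_\psi(0,0)
\]
solves the factorization equation, and it is of class $C^{\lfloor r\rfloor-1}$, or analytic. In case (b), $\lfloor r\rfloor-1>2\tau\ge\tau+d-1$. So in both cases the equation $\log c=\log\bar c+\log\gamma_--\log\gamma$ is solved by an absolutely convergent Fourier series, which is analytic if $c$ is. This completes the proof of Theorem~\ref{KAM}.\qed

\section{A consequence of the proof, and optimality of the exponents}

\subsection{Media without pinning}

\begin{corollary}
Under the hypotheses of Theorem~\ref{KAM}, $\lambda_-=\lambda_+$ if and only if, for some $\lambda$, a continuous $v:\T^d\to\R$ with $1+\partial_\beta v>0$ solves \eqref{main} for all $\eta$.
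\end{corollary}

\begin{proof}
Let $\lambda=\lambda_-=\lambda_+$. No leaf is a strict sub- or supersolution, since it would remain one for nearby $\lambda$. So $I_j=\R$ for all $j$, and Section~\ref{conv} applies uniformly in $\xi$. The converse follows from \eqref{touch}.
\end{proof}

In the two constructions below we rescale $x$ so that $P=\pi$. Any $S$-invariant $F$ defines a force on $\T^d$, with equivalent $C^r$ norm. Fix a smooth function $\chi$, supported in $(-1,1)$, with zero integral and equal to $1$ on $[-\frac12,\frac12]$. A term $f(\psi)\chi(x)$ is always extended by $S$, and it derives from a potential on $\T^d$. We may assume $r\ge2$.

\subsection{Proof of Theorem \ref{sharp}(a)}
We create a narrow double well in which every stable solution has a kink. A very small field then makes the position of the kink jump as the phase varies.

We need a standard fact about $\ddot X+g(X)=0$. If a solution is stable and $\dot X$ is bounded, then $\dot X$ vanishes either identically or nowhere. To see this, let $\zeta=\dot X$ and let $\chi_N$ be a cutoff at scale $N$. The second variation at $\chi_N\zeta^+$ equals $\int(\zeta^+)^2\dot\chi_N^2$, which tends to $0$. By the Cauchy--Schwarz inequality for this non-negative form, $\zeta^+$ solves the linearized equation. Hence $\zeta$ cannot change sign.

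\subsubsection{The force}
Fix a small $\varepsilon>0$. For small $a\ge0$ let $\varphi_a^s$ be the flow of $\dot x=\varepsilon Y_a(x)$, where $Y_a=a^2\cos^2x-\sin^2x$. Following Herman's formula \cite{Her83}, put
\[
g_a(x)=2x-\varphi_a^1(x)-\varphi_a^{-1}(x)=-\varepsilon^2\int_{-1}^1(1-|s|)\,(Y_aY_a')(\varphi_a^sx)\,ds .
\]
This function is odd and $\pi$-periodic, and every sequence $\varphi_a^n(x)$ solves $\Delta x+g_a(x)=0$.

Let $\Sigma$ be the interval of length $\varepsilon^2$ centered at $\frac12$. Take a smooth $\pi$-periodic $g^\flat$ of zero mean, supported in $\Sigma+\pi\Z$, with
\[
g^\flat(\tfrac12)=0,\qquad(g^\flat)'(\tfrac12)>0,\qquad\|g^\flat\|_{C^r}\le\varepsilon^3 .
\]
Then $\bar g=g_0+g^\flat$ is strictly decreasing on $[-1,1]$, and $\|\bar g\|_{C^r}\le C\varepsilon^2$.

Choose $\tau<\tau(\Omega)$ and $0<\nu<1$ with $r<3\tau(1-\nu)$. There are infinitely many $k$ with $k\cdot\Omega\equiv1/T$ modulo $1$ and $T\ge|k|^\tau$. Put
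\[
a=T^{\nu-1},\qquad\mu=\varepsilon a,\qquad\delta=T^{-r}.
\]
Fix smooth functions $f_0(y)$ and $f_1(y,s)$, supported in $|y|<5$, with $f_1$ of period $1$ in $s$. We require $f_0=0$ on $[-2,2]$, $yf_0(y)>0$ for $2<|y|\le4$, $f_0(\pm3)=\pm1$, and
\begin{equation}\label{f1}
\begin{aligned}
f_1&=1&&\text{on }\big([-\tfrac32,3]\times\{0\}\big)\cup\big([-\tfrac32,-\tfrac12]\times[0,\tfrac14]\big),\\
f_1&=-1&&\text{on }\big([\tfrac12,\tfrac32]\times[\tfrac14,\tfrac12]\big)\cup\big([-3,\tfrac32]\times\{\tfrac12\}\big).
\end{aligned}
\end{equation}
Define $f$ on $\T$ by $f(\theta)=f_0(10\theta)+\delta f_1(10\theta,T\theta)$ for $|\theta|\le\frac12$. The force
\[
g_a(x)+g^\flat(x)+a\mu^2f(k\cdot\psi)\chi(x)
\]
derives from a smooth potential on $\T^d$. Approximate this potential by a trigonometric polynomial, changing the force by less than $a\mu^2\delta/2$ in $C^r$, and call the resulting force $F$.

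Since $a^3|k|^r\to0$, we have $F\to\bar g$ in $C^r$ as $T\to\infty$. The constants $-\frac14$ and $\frac14$ are a strict sub- and supersolution, so $0$ is interior to $\PP$ by Lemma~\ref{soft}(i). Assume, for a contradiction, that \eqref{lift} has a continuous stable solution $u$ for arbitrarily large $T$.

\subsubsection{The solution lies in the narrow well}
For small $\varepsilon$, stable solutions of $\Delta x+\bar g(x)=0$ have the following two properties.
\begin{itemize}
\item[(F1)] If $|x_1-x_0|\le\varepsilon^{3/2}$, then $\dist(x_0,\pi\Z)\le\frac1{10}$.
\item[(F2)] If $x_n\ge-\frac15$ for all $n$, then $x_0\ne\frac12$.
\end{itemize}

If (F1) failed along a sequence $\varepsilon\to0$, the limit in the time $\varepsilon n$ would be a stable solution of $\ddot X=2\sin^3X\cos X$ with $\dot X(0)=0$ and $X(0)\notin\pi\Z$. It would be constant, hence equal to $\pi/2$ modulo $\pi$. That constant is unstable.

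To prove (F2), suppose $x_0=\frac12$ and write $\varphi=\varphi_0$. The sequence $\varphi^n(\frac12)$ also solves $\Delta x+\bar g(x)=0$. For $n\ge1$, the difference $\varphi^n(\frac12)-x_n$ is convex wherever it is positive, because $\bar g$ is decreasing. It vanishes at $0$ and is bounded above, so $x_1\ge\varphi^1(\frac12)$. The same holds for $x_{-1}$. Since $x_1+x_{-1}=\varphi^1(\frac12)+\varphi^{-1}(\frac12)$, both lie in $[\varphi^1(\frac12),\varphi^{-1}(\frac12)]$.

Let $y$ solve $\Delta y+g_0(y)=0$ with $y_0=x_0$ and $y_1=x_1$. By induction $y_n\in(0,\pi)$ and $y_{n\pm1}\in[\varphi^1(y_n),\varphi^{-1}(y_n)]$. This recursion is one of the integrable maps of Suris \cite{Sur89}. Indeed $\cot\varphi^{\pm1}(x)=\cot x\pm\varepsilon$, so the symmetric function
\[
I(x,x')=\sin^2(x-x')-\varepsilon^2\sin^2x\,\sin^2x'
\]
vanishes at $x'=\varphi^{\pm1}(x)$. It therefore has the form $\alpha(x)-\varrho(x)\cos(2x'-\varphi^1(x)-\varphi^{-1}(x))$ with $\varrho>0$, and it is conserved. The recursion preserves area, so it preserves the Hamiltonian vector field of $I$. Thus
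\[
\zeta_n=\partial_2I(y_n,y_{n+1})=2\varrho(y_n)\sin(y_{n+1}-y_{n-1})
\]
solves $\Delta\zeta+g_0'(y)\zeta=0$.

By (F1), after reversing $n$ if necessary, $y_{n+1}-y_n>\varepsilon^2$ for $-2\le n\le1$. Let $\mathcal N$ be the maximal interval containing $0$ on which $\zeta>0$. There $y_{n+1}>y_{n-1}$, so $y_n\notin\Sigma$ for $n\in\mathcal N\setminus\{0\}$. Hence $x=y$ on $\mathcal N$. The restriction $z$ of $\zeta$ to $\mathcal N$ is summable, because $y$ is bounded, and
\[
\sum z_n(\LL_xz)_n\ge(g^\flat)'(\tfrac12)\,\zeta_0^2>0 .
\]
This contradicts stability and proves (F2).

Now fix $\varepsilon$ and let $T\to\infty$. Limits of the equilibria given by $u$ are stable solutions of $\Delta x+\bar g(x)=0$. At a minimum of $u$ we have $|u_+-u|\le C\varepsilon^2$. By (F1), after applying a power of $S$, $|\min u|\le\frac15$ for large $T$. By (F2), $u$ omits the value $\frac12$, so $u<\frac12$ by connectedness. For $2a\le|x|\le\frac12$ we have $\operatorname{sign}(x)F\le-|x|^3/C+Ca^3$. The equation at the extrema of $u$ now gives $|u|\le Ca$.

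\subsubsection{The kink cannot move continuously}
Take a continuous path $\psi(s)$, $0\le s\le\frac12$, with $k\cdot\psi(s)=s/T$. Put $X_n=u(\psi(s)+n\Omega)/a$ and $y_n=10(n+s)/T$. For $|y_n|<5$,
\begin{equation}\label{scaled}
\big|\mu^{-2}\Delta X_n+\tilde g(X_n)+f_0(y_n)+\delta f_1(y_n,s)\big|\le\delta/2,
\end{equation}
where $\tilde g(X)=g_a(aX)/(a\mu^2)$ tends to $2X(1-X^2)$ locally in $C^1$.

Since $\mu T=\varepsilon T^\nu\to\infty$, every limit in the time $\mu n$, centered at sites with $y_n\to y\in[-4,4]$, is a bounded stable solution of
\[
\ddot X+2X(1-X^2)+f_0(y)=0 .
\]
Such a solution is either a constant with $3X^2\ge1$ or a heteroclinic orbit. In the second case the quartic potential has two critical points with equal values. This forces $f_0(y)=0$, and $X$ is a translate of $\pm\tanh$.

Interpolate $X_n$ linearly as a function of $y$. For large $T$, the description of the limits shows that $X<0$ at $y=-3$ and $X>0$ at $y=3$. It also shows that every zero in $[-4,4]$ lies in $(-\frac52,\frac52)$, and that the neighboring increments $X_{n+1}-X_n$ are non-zero and have the same sign. Hence the first and last zeros $y^-(s)\le y^+(s)$ in $[-4,4]$ are continuous in $s$.

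\emph{Claim: it is impossible that $y^-\le1$ and $f_1(\cdot,s)=-1$ on $[y^--\frac12,y^-+\frac12]$.}

Suppose both hold. On that interval $f_0\le0$, so \eqref{scaled} gives
\begin{equation}\label{strict}
\mu^{-2}\Delta X+\tilde g(X)\ge\delta/2 .
\end{equation}
The description of the limits gives $X\le1.1$ there, and $X\le-0.9$ on $[y^--0.5,y^--0.1]$. The numbers $X^\pm=\pm a^{-1}\arctan a$ are zeros of $\tilde g$, and $-8\le\tilde g'\le-1$ within distance $0.2$ of them. On the respective intervals, $Z=X-X^\pm+\delta/16$ therefore satisfies $\Delta Z\ge\mu^2Z$ wherever $Z>0$. Comparison with exponentials gives $Z\le Ce^{-\mu T/C}<\delta/32$ at distance at least $0.1$ in $y$ from the ends.

Thus $X\le X^+-\delta/32$ on the sites with $|y_n-y^-|\le0.3$, and $X<X^-$ at the leftmost of them. On these sites compare $X$ with
\[
X^b_n=a^{-1}\arctan\big(a\tanh\mu(n-b)\big).
\]
The sequence $aX^b$ is an orbit of $\varphi_a^1$, so $\mu^{-2}\Delta X^b+\tilde g(X^b)=0$. For very negative $b$ we have $X^b>X$. Increase $b$ until it is one unit beyond the position of the first zero. The inequality $X^b>X$ persists at both ends, and a first contact at an interior site would contradict \eqref{strict}. At the end $X<X^b\le0$ at the sites adjacent to the zero, which is absurd. This proves the claim.

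Symmetrically, it is impossible that $y^+\ge-1$ and $f_1(\cdot,s)=1$ on $[y^+-\frac12,y^++\frac12]$. Now use \eqref{f1}. At $s=0$ we have $y^+<-1$, and $y^+\ne-1$ for $0\le s\le\frac14$. So $y^-(\frac14)\le y^+(\frac14)<-1$. Next, $y^-\ne1$ for $\frac14\le s\le\frac12$, so $y^-(\frac12)<1$. This contradicts the claim at $s=\frac12$.\qed

\subsection{Proof of Theorem \ref{sharp}(b)}
If $\tau(\Omega)=\infty$, part (a) applies. So let $\Omega$ be Diophantine. There are infinitely many $k$ with $k\cdot\Omega\equiv t$ modulo $1$ and $t^4|k|^r\to0$. We use successive approximations in the manner of Anosov and Katok \cite{AK70}. To a smooth $\phi>0$ on $\T^{d-1}$ associate
\[
q=-\Delta\phi/\phi,\qquad c=\phi_-/\phi,\qquad N=\Delta q+q^2/2 .
\]

\begin{lemma}\label{AK}
Given $\phi$, there is a smooth $\tilde\phi>0$ such that $\log\tilde\phi$ has arbitrarily large oscillation, while $\|\tilde q-q\|_{C^0}+\|\log\tilde c-\log c\|_{C^0}+\|\tilde N-N\|_{C^r}$ is arbitrarily small.
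\end{lemma}

\begin{proof}
Let $\LL=\Delta+q$. By \eqref{conj}, $\LL z=g$ has a smooth solution for every smooth $g$ with $\langle\phi g\rangle=0$. Let $\Delta_t$ be the second difference along $(\Omega,t)$ on functions of $(\psi,\theta)\in\T^{d-1}\times\T$. Expand
\[
\Delta_t+q=\LL+t\LL_1+t^2\LL_2+\cdots,\qquad\LL_1z=\partial_\theta(z_+-z_-).
\]
For every function $m(\theta)$ we have $\langle\phi\,\LL_1(m\phi)\rangle=0$.

Fix a smooth $m_0(\theta)>0$ and put $\phi_0=m_0\phi$. We construct smooth $\phi_1,\phi_2,\phi_3,q_2,q_3$ such that $\tilde\phi=\sum_{i\le3}t^i\phi_i$ satisfies
\[
(\Delta_t+q+t^2q_2+t^3q_3)\tilde\phi=O(t^4),\qquad(\Delta_t+q)(q_2+tq_3)=O(t^2).
\]
The second relation holds if $q_2=m_2(\theta)\phi$ and $\LL q_3=-\LL_1q_2$. This equation is solvable, and a term $m_3(\theta)\phi$ can be added to $q_3$. In the first relation, the equation of order one is $\LL\phi_1=-\LL_1\phi_0$, which is solvable. For $i=2,3$, the equation of order $i$ says that $\LL\phi_i+m_im_0\phi^2$ equals a function already determined. We choose $m_i$ to make it solvable.

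In every $C^n$ norm on $\T^{d-1}\times\T$ we now have $\tilde q=-\Delta_t\tilde\phi/\tilde\phi=q+t^2q_2+t^3q_3+O(t^4)$, and therefore
\[
\tilde N-N=(\Delta_t+q)(\tilde q-q)+\tfrac12(\tilde q-q)^2=O(t^4).
\]
Restrict to $\theta=k\cdot\psi$, which turns $\Delta_t$ into $\Delta$. Then $\|\tilde N-N\|_{C^r}\le Ct^4|k|^r$, $\tilde c=c+O(t)$ and $\tilde\phi=m_0(k\cdot\psi)\phi+O(t)$. Choose first $m_0$ and then $k$.
\end{proof}

Start from $\phi=1$ and apply Lemma~\ref{AK} repeatedly. At stage $j$ make the oscillation of $\log\phi$ larger than $j$. By minimality some Birkhoff sum of $\log c$ then exceeds $j$, and we make all later changes so small that it still does. In the limit we obtain continuous functions $q$ and $c>0$ such that
\[
c+1/c_+=2-q,\qquad\langle\log c\rangle=0,
\]
and the Birkhoff sums of $\log c$ are unbounded. The norms $\|q\|_{C^0}$ and $\|N\|_{C^r}$ are as small as we wish.

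Let $g$ be smooth and $\pi$-periodic, with $g=x^2$ on $[-1,1]$ and $g\ge1$ on $[1,\pi-1]$. Fix a small $\varepsilon$, make the two norms much smaller than $\varepsilon^3$, and put
\[
F=\varepsilon g(x)+f(\psi)\chi(x),\qquad f=-N/(2\varepsilon).
\]
This corresponds to a small $W=\partial_\beta V$, with $\lambda$ the mean of $\varepsilon g$. The function $u=q/(2\varepsilon)$ solves \eqref{lift}, so $\lambda\in\PP$. Its linearization is $\Delta+q$, and $c$ gives a positive solution along each orbit. Hence $u$ is stable.

Let $\tilde u$ be any continuous stable solution. At its minimum $F\le0$, so after applying a power of $S$ we have $|\min\tilde u|\le\frac14$. Suppose that $\tilde u=\frac12$ somewhere. There $\Delta\tilde u\le-\varepsilon/5$, so one neighbor is lower by at least $\varepsilon/10$. Everywhere $\Delta\tilde u\le C\|f\|_{C^0}\ll\varepsilon^2$. Continuing in that direction, $\tilde u$ would fall below its minimum. Thus $|\tilde u|<\frac12$, and
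\[
(\Delta+q)(u-\tilde u)=\varepsilon(u-\tilde u)^2 .
\]
Lemma~\ref{soft}(ii) gives $u\le\tilde u$, and by symmetry $\tilde u=u$.

Finally, suppose that $\tilde c=\bar c\,\gamma_-/\gamma$ solves the factorization equation for $u$. Then $D=c-\tilde c$ satisfies $D=c\tilde c\,D_-$. By minimality, either $D\equiv0$, or $D$ has no zeros and $c\tilde c=D/D_-$. In both cases $\log c$ is a constant plus the coboundary of a continuous function. The constant is $\langle\log c\rangle=0$, so the Birkhoff sums of $\log c$ are bounded. This contradiction completes the proof.\qed

\end{document}
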